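\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Corol}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lr}{L^r_p}
\newcommand{\Lc}{\overset{\circ}{L}{}^r_p}
\newcommand{\norm}[2]{\Vert #1\,|\,#2\Vert}

\begin{document}
\title[Radial Fourier multipliers in Morrey spaces]{A characterization of radial Fourier multipliers in Morrey spaces via duality and local smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15, 42B35; Secondary 42B20, 46E30}
\keywords{Morrey spaces, predual Morrey spaces, radial Fourier multipliers, local smoothing, Bochner-Riesz means, H\"ormander-Mikhlin type multipliers}

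\begin{abstract}
We show that a radial Fourier multiplier is bounded in the Morrey space $L^r_p(\mathbb{R}^n)$, $n\ge2$, if and only if its rescaled frequency pieces have kernels which are uniformly bounded in the predual space. This holds in an explicit range of $(p,r)$. Up to its boundary, the range is optimal for all $p$ in the plane, and for $p\le 2$ and $p\ge 2(n+1)/(n-1)$ in every dimension. We deduce the exact thresholds for Bochner-Riesz, wave and Schr\"odinger multipliers in this range. The method also gives the critical smoothness in the H\"ormander-Mikhlin theorem for all Morrey spaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$, $1<p<\infty$ and $-\frac np<r<0$. The Morrey space $\Lr=\Lr(\rn)$ is normed by
\begin{equation}\label{i1}
\norm{f}{\Lr}=\sup_{x\in\rn,\ \rho>0}\rho^{-(\frac np+r)}\Big(\int_{B(x,\rho)}|f(y)|^p\di y\Big)^{1/p}.
\end{equation}
For $m\in L_\infty(\rn)$ put $T_mf=(m\hat f)^\vee$, and let $\|T_m\|\in[0,\infty]$ be the best constant in
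\begin{equation}\label{i2}
\norm{T_mf}{\Lr}\le c\,\norm{f}{\Lr},\qquad f\in S(\rn).
\end{equation}
Starting with Peetre \cite{Pee66}, such inequalities were mostly derived from size estimates for the kernel. Rosenthal and Schmeisser \cite{RS16} derived them from Muckenhoupt weighted inequalities by extrapolation. This covers Marcinkiewicz multipliers on the line and H\"ormander-Mikhlin multipliers with $n$ derivatives. We refer to \cite{DR18} for the further development of that method and to \cite{AX20} for Bochner-Riesz means. These results give sufficient conditions. The purpose of this paper is to decide exactly which radial functions $m$ satisfy \eqref{i2}.

Duality provides a necessary condition. Let $H$ be the predual of $\Lr$, let $\phi$ be a smooth radial cut-off to the annulus $\frac12\le|\xi|\le2$, and put
\begin{equation}\label{i3}
K_t=(\phi\,m(t\,\cdot))^\vee,\qquad A(m)=\sup_{t>0}\norm{K_t}{H}.
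\end{equation}
Evaluating $K_t*f$ at a single point shows that $A(m)\le c\|T_m\|$. Our main result (Theorem \ref{main}) is that this test is also sufficient:
\begin{equation}\label{i4}
\|T_m\|\cong A(m)\qquad\text{for all radial } m,
\end{equation}
provided that
\begin{equation}\label{i5}
|r|<r_n(p)\equiv\min\Big\{\frac np,\ \frac n{p'},\ \frac{n-1}{\max(2,4-p)}\Big\}.
\end{equation}
If $n\ge3$ and $2<p<\frac{2(n+1)}{n-1}$ we need a further restriction on $r$, which the local smoothing conjecture would remove. For $|r|>r_n(p)$ the equivalence \eqref{i4} is false (Theorem \ref{sharp}). So in the plane the range of validity of \eqref{i4} is determined for every $p$, apart from the boundary $|r|=r_2(p)$. The quantity $A(m)$ can be computed. For $r\le-\frac1p$ one has
\begin{equation}\label{i6}
A(m)\cong\sup_{t>0}\sum_{i=0}^\infty2^{i(\frac np+r)}\norm{K_t}{L_{p'}(P_i)},
\end{equation}
where $P_0=\{|x|\le1\}$ and $P_i=\{2^{i-1}<|x|\le2^i\}$. For the other $r$ there is an atomic formula involving only the radial profile of $K_t$ (Proposition \ref{atoms}).

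The equivalence \eqref{i4} is the Morrey counterpart of the radial multiplier conjecture in Lebesgue spaces. For compactly supported radial $m$ and $\frac{2n}{n-1}<p<\infty$, that conjecture says that $T_m$ is bounded in $L_p$ exactly when $\check m\in L_{p'}$. Garrig\'os and Seeger \cite{GS08} proved the version for radial functions $f$. Heo, Nazarov and Seeger \cite{HNS11} proved the conjecture for $n\ge4$ and $p>\frac{2(n-1)}{n-3}$, and Cladek \cite{Cla18} obtained results for $n=3,4$. The Lebesgue case $r=-\frac np$ is not treated here. For $p=2$ the right-hand side of \eqref{i6} is a $B^{n/2+r}_{2,1}$-norm of the multiplier. This case is close to the characterizations for power weighted $L_2$ spaces and their interpolation spaces in \cite{MWY83, LS15}, and we claim no novelty for it. We know of no earlier characterization in Morrey spaces with $p\ne2$.

As in \cite{HNS11}, we write a radial kernel as a superposition of spherical measures convolved with a bump function with vanishing moments. Two further arguments are needed. First, the known local smoothing estimates lose a factor $R^\ve$ on time intervals of length $R$, and no such loss is allowed in \eqref{i4}. We show that on a ball of radius $\rho$ the loss is only $\rho^\ve$, for all times. The Morrey norm absorbs this. Secondly, for $p<2$ duality is of no help, and one has to use that $f$ satisfies \eqref{i1} at intermediate scales. This is done by an almost orthogonality argument, which produces the exponent $\frac{n-1}{4-p}$.

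Section 2 contains the notation and the results we quote. Section 3 decomposes radial kernels into atoms, Section 4 deals with spherical means, and Section 5 estimates a single atom. In Section 6 we prove the main theorem and apply it. There we also show, without assuming radiality, that the critical smoothness for the H\"ormander-Mikhlin theorem in $\Lr$ is
\[
\max\Big\{\frac np-\frac n2,\ \frac n2+r\min\Big(1,\frac p2\Big)\Big\}.
\]
Section 7 contains the counterexamples.

\section{Notation, Morrey spaces and preliminaries}
Throughout, $n\ge2$, $1<p<\infty$, $-\frac np<r<0$ and
\[
\lambda=n+rp\in(0,n),\qquad \kappa=-rp=n-\lambda .
\]
We write $B_\rho=B(0,\rho)$, $\|\cdot\|_q$ for the norm of $L_q(\rn)$, and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\di x$. The norm of $T_m$ in $L_q$ is $\|m\|_{M_q}$, and $\|k\|_{q\to q}=\|\hat k\|_{M_q}$. As usual $D(\rn)=C_c^\infty(\rn)$, and $\cong$ means two-sided estimates. The constants $c,C>0$ depend on $n,p,r$, on $\ve$, and on the fixed functions below.

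\begin{Def}
$\Lc$ is the closure of $S(\rn)$ in $\Lr$. The space $H$ consists of all $K=\sum_i h_i$, convergent in $S'(\rn)$, where $h_i$ is supported in a ball of radius $s_i$ and $\sum_i s_i^{\lambda/p}\|h_i\|_{p'}<\infty$. The norm $\norm KH$ is the infimum of these sums.
\end{Def}

This is the space $H^{\varrho}L_{p'}(\rn)$, $\varrho=-n-r$, of \cite{RT15, RS16}.

\begin{Prop}[\cite{RT15}, {\cite[Sections 3 and 4]{RS16}}]\label{dual}
With respect to the pairing $\int Kf$ one has $(\Lc)'=H$ and $H'=\Lr$, and $\int|Kf|\le C\norm KH\norm f\Lr$. Moreover, $L_{-n/r}\hookrightarrow\Lc$ and $H\hookrightarrow L_{(-n/r)'}$.
\end{Prop}

Both $\Lr$ and $H$ are invariant under translations, orthogonal maps and convolution with $L_1$ functions. We have $S(\rn)\subset H$ and $\norm{f(\cdot/a)}\Lr=a^{-r}\norm f\Lr$. In particular $\|T_{m(t\cdot)}\|=\|T_m\|$.

We fix three radial functions. The function $0\le\phi\in D(\rn)$ is supported in $\{\frac12\le|\xi|\le2\}$ and satisfies $\sum_{j\in\mathbb Z}\phi(2^{-j}\xi)=1$ for $\xi\ne0$. Next, $\psi=\Delta^n\psi_0$, where $\psi_0\in D(B_1)$ is radial and $\hat\psi_0\ne0$ on $B_4$. Finally, $\hat\eta\in D(\rn\setminus\{0\})$ satisfies $\hat\eta\hat\psi=1$ on the support of $\phi$. So $K_t=K_t*\psi*\eta$, and
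\begin{equation}\label{eta}
\norm{\eta*f}\Lr+\|\eta*f\|_\infty\le C\norm f\Lr .
\end{equation}

\begin{Lem}\label{nec}
{\rm(i)} For $\zeta\in S(\rn)$ one has $\norm{(\hat\zeta m)^\vee}H\le C_\zeta\|T_m\|$. In particular $A(m)\le C\|T_m\|$.

{\rm(ii)} If $m=\hat K$ with $K\in L_1$, then $\|m\|_{M_p}\le C\|T_m\|$.
\end{Lem}
\begin{proof}
(i) For $f\in S(\rn)$ we have $|(\zeta*T_mf)(0)|\le C\norm\zeta H\|T_m\|\norm f\Lr$. Hence the reflection of $(\hat\zeta m)^\vee$ is a functional on $\Lc$, and Proposition \ref{dual} applies.

(ii) This is the familiar periodization argument (see \cite{SS26} for related results). By approximation in $L_1$ we may assume that $K$ has compact support. Let $f\in D(\rn)$, and let $f$ and $K*f$ be supported in a cube of side $P$. Put $f_N=\sum_{M\in\{1,\dots,N\}^n}f(\cdot-PM)$. Treating radii below and above $P$ separately, we find
\[
\norm{f_N}\Lr\le C_{f,P}+CP^{-\lambda/p}N^{-r}\|f\|_p,\qquad \norm{K*f_N}\Lr\ge cP^{-\lambda/p}N^{-r}\|K*f\|_p .
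\]
Now let $N\to\infty$.
\end{proof}

We quote two further results. The first is due to Carbery and Seeger.

\begin{Prop}[\cite{Car86}, {\cite[Theorem 1]{See88}}]\label{CS}
Suppose that $\|\phi\,m(t\cdot)\|_{M_p}\le a$ and $\|\partial^\alpha(\phi\,m(t\cdot))\|_\infty\le a'$ for all $t>0$ and $|\alpha|\le n+1$. Then $\|m\|_{M_p}\le Ca\log(2+a'/a)$.
\end{Prop}

Let $\sigma_t$ be the normalized surface measure on $\{|x|=t\}$. We call $q_0\in(2,\infty)$ a \emph{local smoothing exponent} if
\begin{equation}\label{LS}
\Big(\int_1^2\|\sigma_t*f\|_{q_0}^{q_0}\di t\Big)^{1/q_0}\le C_\ve\Lambda^{-n/q_0+\ve}\|f\|_{q_0}
\end{equation}
for all $\ve>0$, all $\Lambda\ge1$, and all $f$ with $\hat f$ supported in $\{\Lambda/2\le|\xi|\le2\Lambda\}$. By the asymptotics of Bessel functions, \eqref{LS} follows from the sharp local smoothing estimate for $e^{it\sqrt{-\Delta}}$ in $L_{q_0}$. Sogge's conjecture \cite{Sog91} would give \eqref{LS} for $q_0=\frac{2n}{n-1}$.

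\begin{Prop}\label{LSknown}
For $n=2$ the number $4$ is a local smoothing exponent \cite{GWZ20}. For every $n\ge2$ the number $\frac{2(n+1)}{n-1}$ is a local smoothing exponent \cite{Wol00, BD15}.
\end{Prop}

\section{Radial functions in the predual space}
For $1\le L\le R$ put $b(R,L)=(R^{n-1}L^{1-\kappa})^{1/p}$. For fixed $c_1\ge1$ the shell $\{||y|-R|\le c_1L\}$ is covered by $C(R/L)^{n-1}$ balls of radius $L$. Hence
\begin{equation}\label{shell}
\norm g{L_p(\{||y|-R|\le c_1L\})}\le C\,b(R,L)\norm g\Lr .
\end{equation}

\begin{Def}
Let $1\le L\le R/2$ or $R=L=2$. An \emph{$(R,L)$-atom} is a radial function $h$ supported in $\{R-L\le|x|\le R\}$ with $\|h\|_{p'}\le b(R,L)^{-1}$.
\end{Def}

\begin{Prop}\label{atoms}
Let $K$ be radial with $\hat K$ supported in $\{|\xi|\le2\}$. Then
\[
\norm KH\cong\inf\Big\{\sum_i|c_i|:\ K=\sum_ic_ih_i\text{ with atoms }h_i\Big\}.
\]
If $r\le-\frac1p$, then also $\norm KH\cong\sum_{i\ge0}2^{i\lambda/p}\norm K{L_{p'}(P_i)}$.
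\end{Prop}
\begin{proof}
By \eqref{shell} and Proposition \ref{dual}, atoms are uniformly bounded in $H$. This gives one inequality.

\emph{Step 1.} Let $K\in H$. Write $K=K*\zeta$ with a fixed $\zeta\in S(\rn)$, and let $\zeta_M$ be the restrictions of $\zeta$ to the unit lattice cubes. Then $\sum_M\|\zeta_M\|_\infty<\infty$. Suppose that $h$ is supported in a ball of radius $s$. Then $h*\zeta_M$ is supported in a ball of radius $s'=s+\sqrt n$, and
\[
s'^{\lambda/p}\|h*\zeta_M\|_{p'}\le C\|\zeta_M\|_\infty\,s^{\lambda/p}\|h\|_{p'}.
\]
For $s<1$ we have used $\|h\|_1\le Cs^{n/p}\|h\|_{p'}$. So $K$ has an almost optimal representation in which all radii are at least $1$.

\emph{Step 2.} We average this representation over rotations, which leaves $K$ unchanged. Let $h$ be supported in $B(z,s)$, where $s\ge1$ and $\|h\|_{p'}\le s^{-\lambda/p}$, and let $\tilde h$ be its average.

If $|z|\ge3s$, put $R=|z|+s$ and $L=2s$. The ball occupies at most a fraction $C(L/R)^{n-1}$ of each sphere around the origin. H\"older's inequality on spheres gives
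\[
\|\tilde h\|_{p'}\le C(L/R)^{(n-1)/p}L^{-\lambda/p}=Cb(R,L)^{-1}.
\]
If $|z|<3s$, we split $\tilde h$ along $P_0\cup P_1$ and the annuli $P_i$ with $4\le2^i\le8s$. The $i$-th piece is $C(2^i/s)^{\lambda/p}$ times an atom, and these coefficients have a bounded sum. This proves the first assertion.

\emph{Step 3.} The sum in the second assertion dominates $c\norm KH$ by the definition of $H$. If $\kappa\ge1$, then $b(R,L)\ge b(R,R)=R^{\lambda/p}$, so the sum is uniformly bounded on atoms.
\end{proof}

In particular \eqref{i6} holds.

\section{Spherical means on a ball}
Fix a local smoothing exponent $q_0$ and put
\[
\gamma(q)=\frac12\max\Big\{0,\frac{1/q-1/q_0}{1/2-1/q_0}\Big\},\quad 2\le q<\infty,\qquad Wg(x,t)=(\sigma_t*\psi*g)(x).
\]
Note that $\gamma(q)<1/q$ for $q>2$. The point of the next proposition is that $t$ runs over the whole half-line in \eqref{W1}.

\begin{Prop}\label{W}
Let $2\le q<\infty$, $\ve>0$ and $\rho\ge1$, and let $J\subset[0,\infty)$ be an interval. Then
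\begin{align}
\Big(\int_0^\infty\int_{B_\rho}|Wg(x,t)|^q\di x\,t^{n-1}\di t\Big)^{1/q}&\le C\rho^{\gamma(q)+\ve}\|g\|_q,\label{W1}\\
\Big(\int_J\int_{\rn}|Wg(x,t)|^q\di x\,t^{n-1}\di t\Big)^{1/q}&\le C|J|^{1/q}\|g\|_q.\label{W2}
\end{align}
\end{Prop}
\begin{proof}
\emph{Step 1.} We have $\|Wg\|_\infty\le C\|g\|_\infty$ and
\[
t^{\frac{n-1}2}|\hat\sigma_t(\xi)\hat\psi(\xi)|\le C|\xi|^{-\frac{n-1}2}|\hat\psi(\xi)|\le C.
\]
Plancherel's theorem and interpolation give \eqref{W2}. For $x\in B_\rho$ and $t\in[R,R+\rho]$, the value $Wg(x,t)$ depends only on $g$ in the shell $\{||y|-R|\le3\rho\}$. For $R\in\rho\mathbb Z$ these shells have bounded overlap. So \eqref{W2} implies \eqref{W1} for $q=2$. By the Riesz-Thorin theorem it remains to prove \eqref{W1} for $q=q_0$, which we assume from now on.

\emph{Step 2.} Let $f$ have frequencies of size $2^l$, $l\in\mathbb Z$, and let $R\ge1$. Rescaling \eqref{LS} gives
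\[
\Big(\int_R^{2R}\|\sigma_t*f\|_q^q\,t^{n-1}\di t\Big)^{1/q}\le C2^{-ln/q}(1+2^lR)^\ve\|f\|_q .
\]
For $2^lR\le1$ this is trivial. The part of $\psi$ with frequencies of size $2^l$ has $L_1$ norm at most $C2^{-2n|l|}$. Summing over $l$ and over dyadic intervals, we get for every $\ve>0$
\begin{equation}\label{W3}
\Big(\int_0^{R}\|Wg(\cdot,t)\|_q^q\,t^{n-1}\di t\Big)^{1/q}\le CR^\ve\|g\|_q,\qquad R\ge1 .
\end{equation}
This settles the times $t\le2R_0$, where $R_0=10\rho^{n+4}$.

\emph{Step 3.} We compare all later times with $R_0$. Put
\[
\Psi(s)=|S^{n-1}|^{-1}\int_{\mathbb R^{n-1}}\psi(s,z')\di z'.
\]
Within a unit ball, a sphere of radius $t\ge2$ differs from a tangent plane by $O(1/t)$. Therefore
\[
t^{n-1}(\sigma_t*\psi)(z)=\Psi(|z|-t)+O(1/t).
\]
Let $R\ge R_0$. Write $t=R+\tau$ and $y=(R+s)\omega$, where $0\le\tau\le\rho$, $|s|\le3\rho$ and $\omega\in S^{n-1}$. For $x\in B_\rho$ we have $|x-y|-t=s-\tau-x\cdot\omega+O(\rho^2/R)$. With $G(s,\omega)=(1+s/R)^{n-1}g((R+s)\omega)$ it follows that
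\[
(1+\tau/R)^{n-1}Wg(x,R+\tau)=(U_RG)(x,\tau),
\]
where $U_R:L_q([-3\rho,3\rho]\times S^{n-1})\to L_q(B_\rho\times[0,\rho])$ is an integral operator with kernel
\[
\Psi(s-\tau-x\cdot\omega)+O(\rho^2/R).
\]
The main term does not depend on $R$. By H\"older's inequality,
\[
\|U_R-U_{R_0}\|\le C\rho^2R_0^{-1}\rho^{(n+1)/q+1/q'}\le C.
\]
Now $\|U_R\|$ is comparable to the norm of $W$ from $L_q(\{||y|-R|\le3\rho\})$ to $L_q(B_\rho\times[R,R+\rho],\mathrm{d}x\,t^{n-1}\mathrm{d}t)$, because both measures carry the same factor $R^{n-1}$. By \eqref{W3} we have $\|U_{R_0}\|\le C\rho^\ve$ for every $\ve>0$. Hence $\|U_R\|\le C\rho^\ve$ for all $R\ge R_0$. We sum over the intervals $[R,R+\rho]$ as in Step 1 and obtain \eqref{W1}.
\end{proof}

\begin{Corol}
Let $1\le L\le R$, let $h$ be radial and supported in $\{R-L\le|x|\le R\}$, and put $k=h*\psi$. For $2\le q<\infty$, $\ve>0$ and $\rho\ge1$,
\begin{align}
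\norm{k*g}{L_q(B_\rho)}&\le C\rho^{\gamma(q)+\ve}\|h\|_{q'}\|g\|_q,\label{k1}\\
\|k\|_{q\to q}&\le C\min\{R^{\gamma(q)+\ve},L^{1/q}\}\|h\|_{q'}.\label{k2}
\end{align}
\end{Corol}
\begin{proof}
If $h(x)=F(|x|)$, then $k*g=|S^{n-1}|\int F(t)Wg(\cdot,t)t^{n-1}\di t$. H\"older's inequality in $t$ and Proposition \ref{W} give \eqref{k1} and the second bound in \eqref{k2}. For the first bound, cover $\rn$ by boundedly overlapping balls of radius $R$. On each of them apply \eqref{k1} to the restriction of $g$ to the concentric ball of radius $3R$.
\end{proof}

\section{Estimates for a single atom}
\begin{Def}\label{adm}
A family of integrable functions $h$, each supported in a ball $\{|x|\le R\}$ with $R=R_h\ge1$, is called \emph{admissible} if there are $\delta\in(0,\lambda/p)$ and $C$ such that all $k=h*\psi$ satisfy
\begin{align}
\|k\|_{p\to p}&\le CR^{-\delta},\label{A1}\\
\norm{k*g}{L_p(B_\rho)}&\le C\rho^{\lambda/p-\delta}\label{A2}
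\end{align}
whenever $1\le\rho\le R$ and $\norm g\Lr+\|g\|_\infty\le1$.
\end{Def}

In the rest of this section $h$ is an $(R,L)$-atom, $k=h*\psi$, $b=b(R,L)$, and $g$, $\rho$ are as in \eqref{A2}. On $B_\rho$ the function $k*g$ depends only on $g$ in the shell $\{||y|-R|\le3\max(L,\rho)\}$.

\subsection{The case $p\ge2$}
\begin{Prop}\label{big}
If $p\ge2$ and $|r|<\frac np-\gamma(p)$, then the atoms form an admissible family.
\end{Prop}
\begin{proof}
The hypothesis says that $\gamma(p)+\ve<\lambda/p$ for some $\ve>0$. By \eqref{k1} and \eqref{shell},
\[
\norm{k*g}{L_p(B_\rho)}\le C\rho^{\gamma(p)+\ve}\,b(R,\max(L,\rho))/b .
\]
If $\kappa\ge1$ or $L\ge\rho$, the last quotient is at most $1$ and \eqref{A2} follows. If $\kappa\ge1$, then $b\ge R^{\lambda/p}$, and \eqref{k2} gives \eqref{A1}.

Let $\kappa<1$, so that $\lambda>1$. The second bound in \eqref{k2} gives
\[
\|k\|_{p\to p}\le C(L^\kappa R^{1-n})^{1/p}\le CR^{(1-\lambda)/p}.
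\]
For $L<\rho$ the same bound and \eqref{shell} give
\[
\norm{k*g}{L_p(B_\rho)}\le CL^{1/p}(\rho/L)^{(1-\kappa)/p}\le C\rho^{1/p}.\qedhere
\]
\end{proof}

\subsection{The case $p<2$}
Let $C_0\ge12$ be a large constant depending only on $n$. Suppose that $L\ge C_0\rho$. Then $L\le R/2$. Put
\[
\ell=R/\rho,\qquad U(y)=\norm h{L_2(B(y,3\rho))},\qquad \Sigma=\{R-L-3\rho\le|y|\le R+3\rho\}.
\]
The function $U$ is radial and supported in $\Sigma\subset\{R/4\le|y|\le2R\}$.

\begin{Lem}\label{orth}
Let $L\ge C_0\rho$, and let $S$ be the intersection of $\Sigma$ with a shell of width at most $\ell$ centered at the origin. Then
\[
\norm{k*(g\chi_S)}{L_2(B_\rho)}^2\le C\sum_Q\Big(\int_{Q\cap S}|g|\,U\di y\Big)^2,
\]
where $Q$ runs through a grid of cubes of side $\ell$.
\end{Lem}
\begin{proof}
After splitting $S$ into boundedly many cones, we may assume that
\[
\big|y/|y|-y'/|y'|\big|\le\tfrac12\qquad\text{for } y,y'\in S.
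\]
Choose $0\le\chi\in D(B_2)$ with $\chi=1$ on $B_1$, and put
\[
\Gamma(y,y')=\int k(x-y)\overline{k(x-y')}\,\chi(x/\rho)\di x .
\]
By Schur's test on the grid it suffices to prove
\begin{equation}\label{Gamma}
|\Gamma(y,y')|\le C(1+|y-y'|/\ell)^{-2n}U(y)U(y'),\qquad y,y'\in S .
\end{equation}
Let $k_0=h*\psi_0$, so that $k=\Delta^nk_0$. The norms of $k(\cdot-y)$ and $k_0(\cdot-y)$ in $L_2(B_{2\rho})$ are at most $CU(y)$. This proves \eqref{Gamma} for $|y-y'|\le4\ell$.

Let $|y-y'|>4\ell$ and $\theta=|y-y'|/R\le4$. For $x\in B_{2\rho}$ put
\[
v=|x-y|,\quad v'=|x-y'|,\quad e=\nabla v,\quad e'=\nabla v',\quad d=e-e'.
\]
The segment from $y$ to $y'$ has distance at least $cR$ from $B_{2\rho}$. Hence $|\partial_x^\alpha d|\le C_\alpha\theta R^{-|\alpha|}$. If $C_0$ is large, then $|d|\le1$, and since $d=\nabla(v-v')$,
\[
|v-v'|\le\big||y|-|y'|\big|+C\rho\theta\le\tfrac12|y-y'| .
\]
The identity $|y-y'|^2=(v-v')^2+vv'|d|^2$ now gives $|d|\ge c\theta$. So the vector field
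\[
V=\frac{d+\frac12|d|^2e'}{|d|^2(1-\frac14|d|^2)}
\]
satisfies $V\cdot e=1$, $V\cdot e'=0$ and $|\partial^\alpha V|\le C_\alpha\theta^{-1}R^{-|\alpha|}$. The operator
\[
\mathcal D=(V\cdot\nabla)^2+\frac{n-1}{v}\,V\cdot\nabla
\]
coincides with $\Delta$ on functions of $v$, and it commutes with multiplication by functions of $v'$. Since $k_0$ and $k$ are radial, integration by parts gives
\[
\Gamma(y,y')=\int k_0(x-y)\overline{k(x-y')}\,(\mathcal D^{\mathrm t})^n[\chi(\cdot/\rho)](x)\di x .
\]
Each factor $V\cdot\nabla$ contributes $C(\theta\rho)^{-1}$, and so does each factor $1/v\le C/R$. Hence $|(\mathcal D^{\mathrm t})^n[\chi(\cdot/\rho)]|\le C(\theta\rho)^{-2n}$. As $\theta\rho=|y-y'|/\ell$, the Cauchy-Schwarz inequality gives \eqref{Gamma}.
\end{proof}

\begin{Prop}\label{small}
If $p<2$, $|r|<\frac n{p'}-\gamma(p')$ and $|r|<\frac{n-1}{4-p}$, then the atoms form an admissible family.
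\end{Prop}
\begin{proof}
\emph{Step 1.} The support of $h$ has measure at most $CR^{n-1}L$. By H\"older's inequality,
\begin{equation}\label{hq}
\|h\|_q\le C(R^{n-1}L)^{-1/q'}L^{|r|},\qquad 1\le q\le p' .
\end{equation}
So duality and \eqref{k2} give
\[
\|k\|_{p\to p}=\|k\|_{p'\to p'}\le CR^{\gamma(p')+\ve}(R^{n-1}L)^{-1/p'}L^{|r|}.
\]
The right-hand side is monotone in $L\in[1,R]$. For small $\ve$ it is a negative power of $R$ at $L=R$ by hypothesis, and at $L=1$ because $\gamma(p')<1/p'$. This proves \eqref{A1}.

\emph{Step 2.} Put $\alpha=\frac1p-\frac12$. We claim that
\begin{equation}\label{L2}
\norm{k*g}{L_2(B_\rho)}\le C\rho^{\frac12+\kappa\alpha}.
\end{equation}
By H\"older's inequality this gives $\norm{k*g}{L_p(B_\rho)}\le C\rho^{n\alpha+\frac12+\kappa\alpha}$. The last exponent is smaller than $\lambda/p$ exactly when $|r|(4-p)<n-1$. So \eqref{L2} implies \eqref{A2}.

First let $L<C_0\rho$. By \eqref{k2} and \eqref{hq} with $q=2$ we have $\|k\|_{2\to2}\le CR^{-(n-1)/2}L^{\kappa/p}$. Since $|g|\le1$, the integral of $|g|^2$ over the relevant shell is at most $Cb(R,\rho)^p=CR^{n-1}\rho^{1-\kappa}$. This gives \eqref{L2}.

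\emph{Step 3.} Let $L\ge C_0\rho$ and $\ell'=\min(\ell,L)$. Split $\Sigma$ into at most $CL/\ell'$ shells $S_i$ of width at most $\ell'$, and put
\[
u_i=\norm U{L_{p'}(S_i)},\qquad \mu_i=\int_{S_i}|g|^p .
\]
Let $Q$ be a cube of side $\ell$. The set $Q\cap S_i$ is covered by $C(\ell/\ell')^{n-1}$ balls of radius $\ell'$, and it lies in a cone of aperture $C/\rho$. Since $U$ is radial, it follows that
\[
\int_{Q\cap S_i}|g|^p\le C\ell^{n-1}\ell'^{\,1-\kappa},\qquad \norm U{L_{p'}(Q\cap S_i)}\le C\rho^{-(n-1)/p'}u_i .
\]
Lemma \ref{orth} and H\"older's inequality give
\[
\norm{k*(g\chi_{S_i})}{L_2(B_\rho)}\le C\rho^{-(n-1)/p'}(\ell^{n-1}\ell'^{\,1-\kappa})^{\alpha}\,u_i\,\mu_i^{1/2}.
\]
We have $\sum_i\mu_i\le Cb^p$ by \eqref{shell}. Since $p'\ge2$, Young's inequality applied to $U^2=|h|^2*\chi_{B_{3\rho}}$ gives $\|U\|_{p'}\le C\rho^{n/2}b^{-1}$. Therefore
\[
\sum_iu_i\mu_i^{1/2}\le C\|U\|_{p'}(L/\ell')^{\alpha}\Big(\sum_i\mu_i\Big)^{1/2}\le C\rho^{n/2}\Big(\frac{L}{\ell'\,b^p}\Big)^{\alpha}.
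\]
Inserting $b^p=R^{n-1}L^{1-\kappa}$ and $\ell=R/\rho$, we arrive at
\[
\norm{k*g}{L_2(B_\rho)}\le C\rho^{\frac n2-\frac{n-1}{p'}-(n-1)\alpha}(L/\ell')^{\kappa\alpha}=C\rho^{\frac12}(L/\ell')^{\kappa\alpha}.
\]
As $L/\ell'\le\rho$, this proves \eqref{L2}.
\end{proof}

\section{Mapping properties of multipliers}
\subsection{The main theorem}
The following proposition combines the frequency scales. It does not require $m$ to be radial.

\begin{Prop}\label{sum}
Let $m\in L_\infty(\rn)$. Suppose that $K_{2^j}=\sum_ic_{j,i}h_{j,i}$ in $S'(\rn)$ for each $j\in\mathbb Z$, where the family $\{h_{j,i}\}$ is admissible and $\sum_i|c_{j,i}|\le A$. Then $\|m\|_{M_p}+\|T_m\|\le CA$.
\end{Prop}
\begin{proof}
\emph{Step 1.} Let $k_{j,i}=h_{j,i}*\psi$, and let $R_{j,i}$ be the associated radii. Then $m=\sum_{\nu\ge0}m_\nu$, where
\[
m_\nu(\xi)=\sum_j\hat\eta(2^{-j}\xi)\sum_{i:\ 2^\nu\le R_{j,i}<2^{\nu+1}}c_{j,i}\,\hat k_{j,i}(2^{-j}\xi).
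\]
Only boundedly many $j$ contribute to $\phi\,m_\nu(t\cdot)$. By \eqref{A1}, the $M_p$ norm of this function is at most $CA2^{-\nu\delta}$. Moreover $\|\hat k_{j,i}\|_\infty\le C$, and $k_{j,i}$ is supported in $B_{2^{\nu+2}}$. By Bernstein's inequality the derivatives of $\phi\,m_\nu(t\cdot)$ up to order $n+1$ are bounded by $CA2^{\nu(n+1)}$. Proposition \ref{CS} gives $\|m_\nu\|_{M_p}\le CA(1+\nu)2^{-\nu\delta}$. Hence $\|m\|_{M_p}\le CA$.

\emph{Step 2.} Let $f\in S(\rn)$ with $\norm f\Lr\le1$. The hypotheses are invariant under $m\mapsto m(2^l\cdot)$, and $T_m$ commutes with translations. So it suffices to show that $\norm{T_mf}{L_p(B_1)}\le CA$. Step 1 takes care of $f\chi_{B_4}$. Let $f_\infty=f-f\chi_{B_4}$ and $f_j=f_\infty(2^{-j}\cdot)$. Then $\norm{f_j}\Lr\le2^{-jr}$ and, with convergence in $L_2$,
\[
T_mf_\infty=\sum_j(K_{2^j}*f_j)(2^j\cdot),\qquad K_{2^j}*f_j=\sum_ic_{j,i}\,k_{j,i}*g_j,\qquad g_j=\eta*f_j .
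\]

By \eqref{eta} and \eqref{A2} with $\rho=1$, the $L_p$ norm of $K_{2^j}*f_j$ on any unit ball is at most $CA2^{-jr}$. This function is reproduced by convolution with a fixed Schwartz function, so $\|K_{2^j}*f_j\|_\infty\le CA2^{-jr}$. Since $r<0$, these bounds are summable over $j\le0$.

Let $j\ge1$ and $\rho=2^j$. We claim that
\[
\norm{k_{j,i}*g_j}{L_p(B_\rho)}\le C\rho^{\lambda/p-\delta}\rho^{-r}.
\]
If $R_{j,i}\ge\rho$, this is \eqref{A2}. If $R_{j,i}<\rho$, only the values of $g_j$ on $B_{3\rho}$ matter. Since $f_j=0$ on $B_{4\rho}$, these are $O(\rho^{-N})$ for every $N$, and the claim follows from \eqref{A1}. As $\lambda/p-r=n/p$, we obtain
\[
\norm{(K_{2^j}*f_j)(2^j\cdot)}{L_p(B_1)}\le CA2^{-j\delta}.
\]
This is summable over $j\ge1$.
\end{proof}

\begin{Thm}\label{main}
Let $n\ge2$, $1<p<\infty$ and $-r_n(p)<r<0$, with $r_n(p)$ as in \eqref{i5}. If $n\ge3$ and $2<p<\frac{2(n+1)}{n-1}$, assume in addition that
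\begin{equation}\label{extra}
|r|<\frac{n-1}2\Big(\frac1p+\frac12\Big).
\end{equation}
Let $m\in L_\infty(\rn)$ be radial. Then the following statements are equivalent.
\begin{enumerate}
\item $T_m$ has a bounded linear extension from $S(\rn)$ to $\Lr$.
\item $T_m$ has a bounded linear extension acting in $\Lc$.
\item $T_m$ has a bounded linear extension acting in $H$.
\item $A(m)=\sup_{t>0}\norm{(\phi\,m(t\cdot))^\vee}H<\infty$.
\end{enumerate}
Moreover, $\|T_m\|\cong A(m)$. The assumption \eqref{extra} can be omitted in every dimension in which $\frac{2n}{n-1}$ is a local smoothing exponent.
\end{Thm}
\begin{proof}
\emph{Step 1.} We show that the atoms are admissible. Put $E(q)=\frac nq-\gamma(q)$. Then
\[
E(q)=\begin{cases}\min\{\frac nq,\frac{n-1}2\}&\text{if }q_0=\frac{2n}{n-1},\\[2pt]
\min\{\frac nq,\frac{n-1}2(\frac1q+\frac12)\}&\text{if }q_0=\frac{2(n+1)}{n-1}.\end{cases}
\]
By Proposition \ref{LSknown} the first line is available for $n=2$ and the second for all $n$. For $p\ge2$ our hypotheses say that $|r|<E(p)$, so Proposition \ref{big} applies.

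For $p<2$ we need $r_n(p)\le E(p')$ in order to apply Proposition \ref{small}. This is clear if $n=2$ or $p'\ge q_0$. Otherwise $n\ge3$ and $p'<q_0\le4$, so that $\frac43<p<2$. The required inequality $\frac1{4-p}\le\frac12(\frac32-\frac1p)$ is equivalent to $(3p-4)(2-p)\ge0$, and hence it holds.

\emph{Step 2.} Propositions \ref{atoms} and \ref{sum} now give $\|m\|_{M_p}+\|T_m\|\le CA(m)$. Lemma \ref{nec} gives $A(m)\le C\|T_m\|$.

\emph{Step 3.} The extensions are obtained by duality as in \cite[Section 6]{RS16}. Assume (4), and let $f\in S(\rn)$. Then $T_mf\in L_p\cap L_\infty\subset L_{-n/r}\subset\Lc$, which gives (2). Since $m$ is even, the dual operator in $H$ and the bidual operator in $\Lr$ agree with $T_m$ on $S(\rn)$. So (3) and (1) hold. Conversely, each of (1), (2) and (3) implies $\|T_m\|<\infty$, in the last case by duality, and hence (4).
\end{proof}

\subsection{Distinguished examples}
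We call $m$ a multiplier for $\Lr$ if $\|T_m\|<\infty$. The kernel estimates used below are standard consequences of the method of stationary phase; see \cite[Chapters VIII and IX]{Ste93}.

\subsubsection{Bochner-Riesz means}
\begin{Corol}
Let $p,r$ be as in Theorem \ref{main} and $s\ge0$. Then $(1-|\xi|^2)_+^s$ is a multiplier for $\Lr$ if and only if $s>\frac{n-1}2+r$.
\end{Corol}
\begin{proof}
The kernel $K$ satisfies $|K(x)|\le C(1+|x|)^{-\frac{n+1}2-s}$. If $s>\frac{n-1}2+r$, then splitting $K$ along the annuli $P_i$ shows that $K\in H$. So $K_t$ is bounded in $H$ for $\frac14\le t\le2$. For the other $t$ the functions $\phi\,m(t\cdot)$ form a bounded subset of $D(\rn)$.

Conversely, a multiplier estimate implies $K\in H$ by Lemma \ref{nec}. Since $|x|^r\in\Lr$, the integral $\int|K(x)||x|^r\di x$ is then finite. But $\int_{P_i}|K|\cong2^{i(\frac{n-1}2-s)}$ for large $i$, so $s>\frac{n-1}2+r$.
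\end{proof}

\subsubsection{Wave and Schr\"odinger multipliers}
The Lebesgue versions of the next result are due to Miyachi \cite{Miy81} and Peral \cite{Per80}. Note that the endpoint is included.

\begin{Corol}
Let $p,r$ be as in Theorem \ref{main}, $a>0$ and $s\ge0$. Then $e^{i|\xi|^a}(1+|\xi|^2)^{-s/2}$ is a multiplier for $\Lr$ if and only if
\[
s\ge a\Big(\frac n2+r\Big)\quad\text{if }a\ne1,\qquad s\ge\frac{n-1}2+\min\Big\{0,r+\frac1p\Big\}\quad\text{if }a=1 .
\]
\end{Corol}
\begin{proof}
Only large $t$ matter. With $R=t^a$ we have $\|K_t\|_2\cong t^{-s}$ and, for every $N$,
\[
t^s|K_t(x)|\le C_N\begin{cases}R^{-n/2}(1+|x|/R)^{-N},&a\ne1,\\ R^{-(n-1)/2}(1+||x|-R|)^{-N},&a=1.\end{cases}
\]
Let $\Omega=B_{c_1R}$ in the first case and $\Omega=\{||x|-R|\le c_1\}$ in the second. If $c_1$ is large, then $\Omega$ carries half of the $L_2$ mass of $K_t$. With the pointwise bound this gives $\int_\Omega|K_t|\ge ct^{-s}|\Omega|^{1/2}$, and hence
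\[
\norm{K_t}H\ge c\,t^{-s}|\Omega|^{1/2}/\norm{\chi_\Omega}\Lr .
\]
Here $\norm{\chi_\Omega}\Lr\cong R^{-r}$ in the first case and $\norm{\chi_\Omega}\Lr\cong\max\{1,R^{-r-1/p}\}$ in the second. The reverse inequality follows from the pointwise bound. One splits $K_t$ along $B_R$ and the dyadic annuli outside it, or, if $a=1$ and $r>-\frac1p$, along unit cubes. Now apply Theorem \ref{main}.
\end{proof}

\subsubsection{H\"ormander-Mikhlin type multipliers}
The next result holds for all $1<p<\infty$ and $-\frac np<r<0$, and $m$ need not be radial. In the unweighted case it lowers the $n$ derivatives required in \cite{RS16} to the critical number, which is always less than $\frac n2$.

\begin{Thm}\label{HM}
Let $s\ge\frac n2+r\min(1,\frac p2)$ and $s>\frac np-\frac n2$. Then
\begin{equation}\label{HMe}
\|T_m\|\le C\sup_{t>0}\norm{\phi\,m(t\cdot)}{B^s_{\infty,1}(\rn)} .
\end{equation}
\end{Thm}
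\begin{proof}
By the definition of the Besov norm, $K_{2^j}=\sum_{\nu\ge0}c_\nu h_\nu$, where $h_\nu$ is supported in $\{|x|\le R\}$ with $R=2^{\nu+1}$ and $\|\hat h_\nu\|_\infty\le R^{-s}$. Here $\sum|c_\nu|$ is bounded by the right-hand side of \eqref{HMe}. By Proposition \ref{sum} it suffices to check admissibility.

For $k=h_\nu*\psi$ we have $\|k\|_{2\to2}\le CR^{-s}$ and $\|k\|_1\le CR^{n/2}\|k\|_2\le CR^{n/2-s}$. So $\|k\|_{p\to p}\le CR^{n|1/p-1/2|-s}$. This is \eqref{A1}, since $s>n|\frac1p-\frac12|$.

Let $g$ and $\rho$ be as in \eqref{A2}. If $p\ge2$, then
\[
\norm{k*g}{L_p(B_\rho)}\le\|k\|_{p\to p}\norm g{L_p(B_{3R})}\le CR^{n/2+r-s}\le C.
\]
If $p<2$, then $s\ge\lambda/2$ and $|g|^2\le|g|^p$. Hence
\[
\norm{k*g}{L_p(B_\rho)}\le C\rho^{\frac np-\frac n2}R^{-s}\norm g{L_2(B_{3R})}\le C\rho^{\frac np-\frac n2}R^{\frac\lambda2-s}\le C\rho^{\lambda/2}.
\]
In both cases \eqref{A2} holds.
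\end{proof}

\section{Sharpness}
\begin{Thm}\label{sharp}
Let $n\ge2$, $1<p<\infty$ and $r_n(p)<|r|<\frac np$. Then there is no constant $C$ such that $\|T_m\|\le CA(m)$ for all radial $m\in D(\rn)$.
\end{Thm}
\begin{proof}
\emph{Step 1.} Let $0\le a\in D((\frac12,3))$ with $a=1$ on $[\frac34,\frac52]$. For large $R$ put
\[
K^R(x)=e^{i|x|}a(|x|/R),
\]
and let $N_R$ be the norm of convolution with $K^R$ in $\Lc$. Let $\hat\zeta\in D(\rn\setminus\{0\})$ be radial and equal to $1$ near the unit sphere, and let $m$ be the Fourier transform of $\zeta*K^R$. Then $A(m)\le C\norm{K^R}H\le CR^{n+r}$.

Integration by parts shows that $(1-\hat\zeta)\widehat{K^R}$ and its derivatives are $O(R^{-N}(1+|\xi|)^{-N})$ for every $N$. So $\|K^R-\zeta*K^R\|_1\le C$. If the constant in the theorem existed, we would therefore have
\begin{equation}\label{NR}
N_R\le CR^{n+r}.
\end{equation}

\emph{Step 2.} The asymptotics of $\hat\sigma_1$ give $|\widehat{K^R}(\xi)|\ge cR^{(n+1)/2}$ for $|\xi|=1$. Also $\|K^R*\chi_{B_{1/10}}\|_p\ge cR^{n/p}$. By Lemma \ref{nec}(ii),
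\[
N_R\ge cR^{\max\{(n+1)/2,\,n/p\}}.
\]
This contradicts \eqref{NR} if $|r|>\frac{n-1}2$ or $|r|>\frac n{p'}$.

\emph{Step 3.} There remains the case $p<2$ and $\frac{n-1}{4-p}<|r|\le\frac{n-1}2$, in which $\lambda>1$. We use tubes with random signs, a device which goes back to Fefferman \cite{Fef71}. Let $\Theta\subset S^{n-1}$ be a maximal $\theta$-separated set, where $\theta^{-(n-1)}=R^{(\lambda-1)/2}$. Then $\theta\ge R^{-1/2}$ and $\#\Theta\cong R^{(\lambda-1)/2}$. For a small $c_0>0$ the sets
\[
T_\omega=\big\{y:\ R\le|y|\le2R,\ \big|y/|y|-\omega\big|\le c_0R^{-1/2}\big\},\qquad\omega\in\Theta,
\]
are disjoint and have measure $\cong R^{(n+1)/2}$. Put $f_\omega(y)=e^{-i|y|}\chi_{T_\omega}(y)$ and $f=\sum_\omega\pm f_\omega$.

A ball of radius $\tau\in[R^{1/2},R]$ meets at most
\[
C\max\{1,(\tau/(R\theta))^{n-1}\}\le C(\tau R^{-1/2})^{\lambda-1}
\]
of these sets, each in measure at most $C\tau R^{(n-1)/2}$. For smaller balls we use $|f|\le1$, and larger balls reduce to $\tau=R$. It follows that $\norm f\Lr\le CR^{-r/2}$ for every choice of signs.

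For $|x|\le c_0R^{1/2}$ and $y\in T_\omega$ we have $|x-y|-|y|=-x\cdot\omega+O(c_0^2)$. Hence $|K^R*f_\omega(x)|\ge cR^{(n+1)/2}$ for such $x$. By Khintchine's inequality on this ball, there are signs for which
\[
\norm{K^R*f}\Lr\ge cR^{-r/2}R^{(n+1)/2}(\#\Theta)^{1/2}.
\]
So $N_R\ge cR^{\frac{n+1}2+\frac{\lambda-1}4}$. This exponent exceeds $n+r$ exactly when $|r|(4-p)>n-1$, which contradicts \eqref{NR}.
\end{proof}

\begin{Prop}
If \eqref{HMe} holds for some $s>0$ and all $m\in D(\rn)$, then $s\ge\frac n2+r\min(1,\frac p2)$ and $s\ge\frac np-\frac n2$.
\end{Prop}
\begin{proof}
Let $Z=\theta\{1,\dots,N\}^n$ and $R=\theta N$, where $\theta\ge\theta_0$ and $\theta_0$ is a large constant. Products of Rudin-Shapiro polynomials \cite{Rud59} provide signs such that $P(\xi)=\sum_{z\in Z}\pm e^{-iz\cdot\xi}$ satisfies $\|P\|_\infty\le CN^{n/2}$. Let $m=\phi P$. By Bernstein's inequality the right-hand side of \eqref{HMe} is at most $CR^sN^{n/2}$.

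Since $\check\phi(0)>0$ and $\theta_0$ is large, there is $c>0$ such that $|\check m|\ge c$ on $\Omega=Z+B_c$. Lemma \ref{nec} gives
\[
\|T_m\|\ge c\norm{\check m}H\ge cN^n/\norm{\chi_\Omega}\Lr,\qquad \|T_m\|\ge c\|\check m\|_p\ge cN^{n/p}.
\]
For $\theta=\theta_0$ we have $\norm{\chi_\Omega}\Lr\le CR^{-r}$, and $N\to\infty$ yields $s\ge\frac n2+r$ and $s\ge\frac np-\frac n2$. For $\theta=\theta_0N^{n/\lambda-1}$ we have $N^n\cong R^\lambda$ and $\norm{\chi_\Omega}\Lr\le C$. This yields $s\ge\frac\lambda2=\frac n2+\frac{rp}2$.
\end{proof}

\begin{Rem}
We have not decided whether \eqref{i4} holds on the boundary $|r|=r_n(p)$, or whether \eqref{HMe} holds for $s=\frac np-\frac n2$ when this is the critical smoothness. For $n\ge3$ and $2<p<\frac{2(n+1)}{n-1}$, the part of \eqref{i5} excluded by \eqref{extra} is obtained only conditionally. Every local smoothing exponent below $\frac{2(n+1)}{n-1}$ reduces this part, by Proposition \ref{big}.
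\end{Rem}

\end{document}
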